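\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R^n}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Liouville theorem]{A short proof of the Liouville theorem for a class of Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior estimate and the Liouville theorem of Chu and Dinew for concave Hessian equations. The gradient and Hessian bounds come from a single test function which contains no gradient term. The exponents are explicit, and they are optimal for the Monge-Amp\`ere equation in dimension at least three. The Liouville theorem is then obtained from the maximum principle alone, without Evans-Krylov theory.
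\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

By the theorem of J\"orgens, Calabi and Pogorelov \cite{J,Ca,P}, quadratic polynomials are the only smooth convex solutions of $\det D^2u=1$ in $\R$. For other Hessian equations
\begin{equation}\label{Hess}
F(D^2u)=1
\end{equation}
such rigidity is usually studied for solutions with \emph{quadratic growth}, meaning that
\begin{equation}\label{growth}
u(x)\geq c_0|x|^2-C_0\quad\text{in }\R
\end{equation}
for some $c_0,C_0>0$. This condition controls the diameter of the sublevel sets of $u$, but gives no direct control of $Du$. One therefore needs a Pogorelov type estimate which does not depend on a gradient bound.

Most of the literature concerns the $k$-Hessian equation. Under \eqref{growth}, rigidity was proved for strictly convex solutions by Bao, Chen, Guan and Ji \cite{BCGJ}, for $(k+1)$-convex solutions by Li, Ren and Wang \cite{LRW}, and for semiconvex solutions by Zhang \cite{Z}; see also \cite{CX,DXZ,W}. Recently Hu and Jiao \cite{HJ} removed all convexity assumptions for this equation. These arguments rely on the algebra of $\sigma_k$.

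Chu and Dinew \cite{CD} treated general operators. They introduced condition N on the operator and condition D on the solution, and proved the next two theorems, with unspecified exponents in the first. The definitions are recalled in Sections \ref{preliminaries} and \ref{condition D}.

\begin{theorem}\label{main}
Let $F$ be a concave elliptic Hessian operator on a convex invariant cone $\Gamma$, and suppose that condition N holds. Let $\Om\subset\R$ be an open set with $\diam(\Om)\leq d$, and let $u\in C^4(\Om)\cap C(\overline\Om)$ be an admissible solution of
\[
\begin{cases}
\ F(D^2u)=1 & \text{in }\Om,\\
\ u=0 & \text{on }\de\Om
\end{cases}
\]
which satisfies condition D. Fix any $\beta>1$ with $\beta\geq N_2$, and put $\alpha=(\beta-1)/2$. Then
\[
\sup_\Om\left((-u)+(-u)^\alpha|Du|+(-u)^\beta|D^2u|\right)\leq C,
\]
where $C$ depends only on $n$, $F(I)$, $N_1$, $N_2$, $D_1$, $D_2$, $\beta$ and $d$.
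\end{theorem}

\begin{theorem}\label{lio}
Let $\Gamma$ and $F$ be as in Theorem \ref{main}. Every admissible solution $u\in C^4(\R)$ of \eqref{Hess} which has quadratic growth and satisfies condition D is a quadratic polynomial.
\end{theorem}

The purpose of this note is to simplify the proofs. To our knowledge, the only earlier proof in this generality is the one in \cite{CD}. It starts with a maximum principle argument for the gradient, in which the indices are split into two groups. The resulting bound is built into a second test function, whose analysis requires two cases and another splitting of the indices.

We use only the function
\[
(\la_{\max}(D^2u)+K)\,(-u)^\beta e^{a|x|^2/2},
\]
and we split no indices. This is possible for two reasons. First, condition D forces $D^2u\geq-KI$. As a result, all third order terms in the computation combine into one, whose coefficient is the \emph{smallest} eigenvalue of the linearized operator. Second, a one-variable inequality bounds the gradient by the maximum of the test function itself. At the maximum point it gives $|Du|^2\leq C(-u)(\la_{\max}+K)$, and condition D cancels exactly one power of $\la_{\max}$. The gradient estimate then comes out as a by-product.

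Several ingredients are borrowed. The test function is of Pogorelov's type, with the weight $e^{a|x|^2/2}$ as in \cite{LRW,CD}. The use of the off-diagonal second derivatives of $F$ is standard, see \cite{CW}. The way condition N enters is taken from \cite{CD}. For the $k$-Hessian equation, semiconvexity under the assumption $\sigma_{k+1}\geq-A$ is known; see \cite{LRW,Z} and \cite[Lemma 2.1]{DXZ}. The one-variable inequality is a weighted form of Landau's inequality, and interpolating against a weighted supremum is a familiar device of Schauder theory \cite[Chapter 6]{GT}.

In Theorem \ref{lio}, the usual rescaling bounds the Hessian. At that point \cite{CD} invokes the Evans-Krylov theorem. This requires uniform ellipticity, which is clear in the standard examples but is not automatic under the stated hypotheses (see Remark \ref{compactness}). We finish instead with a direct argument which covers all cases. Thus, apart from the classical formula for the derivatives of a function of eigenvalues, the note uses only calculus and linear algebra.

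\bigskip

Section \ref{preliminaries} fixes the notation, and Section \ref{condition D} derives semiconvexity from condition D. Theorems \ref{main} and \ref{lio} are proved in Sections \ref{main estimate} and \ref{Liouville theorem}, respectively.

\section{Preliminaries}\label{preliminaries}

For symmetric matrices we write $\langle A,B\rangle=\tr(AB)$ and $|A|^2=\langle A,A\rangle$. The eigenvalues $\la(A)$ are always ordered so that $\la_1\geq\cdots\geq\la_n$. The definitions below are those of \cite{CD}.

\subsection{Convex invariant cones and admissible functions}

Let $\Gamma_n$ be the open positive orthant.

\begin{defn}
A \emph{convex invariant cone} is a nonempty open convex cone $\Gamma\subset\R$ which is preserved by permutations of the coordinates and satisfies $\Gamma+\Gamma_n\subset\Gamma$. A function $u$ is \emph{admissible} if $\la(D^2u)\in\Gamma$ at every point.
\end{defn}

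Since $\Gamma$ is an open cone, it satisfies $\Gamma+\overline{\Gamma_n}\subset\Gamma$ and contains $\one=(1,\dots,1)$.

\subsection{Elliptic Hessian operators}

\begin{defn}
A \emph{concave elliptic Hessian operator} on $\Gamma$ is a map $F(A)=f(\la(A))$, where $f\in C^2(\Gamma)$ is symmetric, positive, concave and homogeneous of degree one, and $f_i:=\de f/\de\la_i>0$ for all $i$.
\end{defn}

\begin{defn}[Condition N]
The operator $F$ satisfies \emph{condition N} if there are constants $N_1>0$ and $N_2$ such that, for all $T>0$ and all $\la\in\Gamma$ with $f(\la)=1$,
\[
\sum_if_i(\la)\leq T\quad\Longrightarrow\quad\min_if_i(\la)\geq\frac1{N_1T^{N_2}}.
\]
\end{defn}

We recall the following classical facts (see \cite{Ba} and \cite[Section 5]{A}). The map $F$ is of class $C^2$. At a diagonal matrix its first derivatives are $F^{ij}=f_i\delta_{ij}$, and for every symmetric $X$
\begin{equation}\label{derivative of F}
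F^{ij,kl}X_{ij}X_{kl}=\sum_{i,j}f_{ij}X_{ii}X_{jj}+\sum_{i\neq j}\frac{f_i-f_j}{\la_i-\la_j}X_{ij}^2.
\end{equation}
If $\la_i=\la_j$, then $f_i=f_j$ and the quotient is read as a limit. As $f$ is concave and symmetric, the first sum and all the quotients are nonpositive. In particular $f_1\leq\cdots\leq f_n$.

For an admissible $C^4$ solution $u$ of \eqref{Hess}, set
\[
L=F^{ij}(D^2u)\,\de_i\de_j,\qquad \cF=\sum_if_i(\la(D^2u))=L\big(|x|^2/2\big).
\]

\begin{lemma}\label{basic}
For every index $k$ and every constant vector $\xi$,
\begin{equation}\label{identities}
Lu=\sum_if_i\la_i=1,\qquad \cF\geq f(\one),\qquad Lu_k=0,\qquad Lu_{\xi\xi}\geq0.
\end{equation}
At a point where $D^2u=\mathrm{diag}(\la_1,\dots,\la_n)\geq-KI$ with $K>0$,
\begin{equation}\label{Lu11}
Lu_{11}\geq\frac2{\la_1+K}\sum_i(f_i-f_1)u_{11i}^2.
\end{equation}
\end{lemma}

\begin{proof}
The first relation is Euler's identity; note that it forces $\la_1>0$. Concavity then gives $f(\one)\leq f(\la)+\sum_if_i(1-\la_i)=\cF$. Differentiating \eqref{Hess} yields $Lu_k=0$ and $Lu_{\xi\xi}=-F^{ij,kl}u_{ij\xi}u_{kl\xi}\geq0$.

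For \eqref{Lu11}, take $X_{ij}=u_{ij1}$ in \eqref{derivative of F} and keep only the pairs $(1,i)$ and $(i,1)$ with $\la_i<\la_1$. For these $i$ we have $0<\la_1-\la_i\leq\la_1+K$, and for the remaining ones $f_i=f_1$.
\end{proof}

\section{Condition D}\label{condition D}

\begin{defn}[Condition D]
An admissible solution $u$ of \eqref{Hess} satisfies \emph{condition D} if there are constants $D_1$ and $D_2$ such that, at every point and for every $i$, the eigenvalues of $D^2u$ obey
\[
\la_i>D_1\quad\Longrightarrow\quad f_i\la_i\leq D_2.
\]
\end{defn}

The condition persists when $D_1$ and $D_2$ are increased, so we take both to be positive.

\begin{proposition}\label{semiconvex}
If $u$ satisfies condition D, then $D^2u\geq-KI$, where $K=nD_1+n^2D_2/f(\one)$.
\end{proposition}

\begin{proof}
Every index satisfies $f_i\la_i\leq D_1f_i+D_2\leq D_1f_n+D_2$. By \eqref{identities},
\[
f_n\la_n=1-\sum_{i<n}f_i\la_i\geq-n(D_1f_n+D_2).
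\]
Divide by $f_n$ and use $f_n\geq\cF/n\geq f(\one)/n$.
\end{proof}

\section{Main estimate}\label{main estimate}

We now prove Theorem \ref{main}. After a translation $0\in\Om$, so that $|x|\leq d$ on $\overline\Om$. In this section $C$ denotes positive constants with the dependence stated in the theorem.

\subsection{$C^0$ estimate}

By \eqref{identities}, we have $Lu>0$ and $L\big(u-|x|^2/f(\one)\big)<0$. So $u$ has no interior maximum, and $u-|x|^2/f(\one)$ has no interior minimum. Hence
\begin{equation}\label{C0}
0<-u\leq d^2/f(\one)\quad\text{in }\Om.
\end{equation}

\subsection{$C^1$ estimate in terms of the Hessian}

The next lemma does not use the equation.

\begin{lemma}\label{interpolation}
If $(-u)^\beta D^2u\leq MI$ in $\Om$ for some $M>0$, then
\[
(-u)^{\beta-1}|Du|^2\leq\frac{2M}{\beta-1}\quad\text{in }\Om.
\]
\end{lemma}

\begin{proof}
Fix $x$ with $Du(x)\neq0$, and put $e=Du(x)/|Du(x)|$ and $g(t)=-u(x-te)$. Then $g(0)>0$, $g'(0)=|Du(x)|$ and $g''\geq-Mg^{-\beta}$. Since $g$ vanishes when the ray first meets $\de\Om$, the derivative $g'$ has a first zero $t_0$ before that time. On $[0,t_0]$ we have $g'\geq0$, and so
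\[
\frac{g'(0)^2}2=-\int_0^{t_0}g'g''\,dt\leq M\int_0^{t_0}g^{-\beta}g'\,dt\leq\frac{Mg(0)^{1-\beta}}{\beta-1}.\qedhere
\]
\end{proof}

\subsection{$C^2$ estimate}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $u$ is $C^4$ near $\overline\Om$. Otherwise we work with $u+\ve$ on $\{u<-\ve\}$ and let $\ve\to0$. Take $K$ from Proposition \ref{semiconvex}, and define
\[
Q(x,\xi)=(u_{\xi\xi}+K)(-u)^\beta e^{a|x|^2/2},\qquad a=\frac{\beta-1}{2d^2},
\]
for $x\in\overline\Om$ and $|\xi|=1$. Let $M>0$ be the maximum of $Q$. Since $|\la_i|\leq\la_1+K$ for all $i$, the definition of $M$ and Lemma \ref{interpolation} give
\begin{equation}\label{reduction}
(-u)^\beta|D^2u|\leq\sqrt n\,M,\qquad(-u)^{\beta-1}|Du|^2\leq\frac{2M}{\beta-1}\quad\text{in }\Om.
\end{equation}
In view of \eqref{C0}, it suffices to show that $M\leq C$.

The maximum is attained at some $x_0\in\Om$. Rotate the coordinates so that $D^2u(x_0)=\mathrm{diag}(\la_1,\dots,\la_n)$. From now on everything is evaluated at $x_0$, and we write
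\[
\mu=\la_1+K,\qquad p_i=u_{11i}/\mu.
\]
Then $M\leq C\mu(-u)^\beta$. If $\la_1\leq D_1$ we are done, so assume $\la_1>D_1$. Condition D and \eqref{reduction} now give
\begin{equation}\label{two bounds}
f_1\mu\leq C,\qquad|Du|^2\leq C\mu(-u).
\end{equation}

The function $\log Q(\cdot,e_1)$ has a local maximum at $x_0$. Its gradient vanishes there, that is,
\begin{equation}\label{first derivative}
p_i+\frac{\beta u_i}u+ax_i=0.
\end{equation}
Applying $L$ to it, and using $Lu=1$ and \eqref{first derivative}, we get
\[
0\geq\frac{Lu_{11}}\mu-\sum_if_ip_i^2+\frac\beta u-\frac1\beta\sum_if_i(p_i+ax_i)^2+a\cF.
\]
By \eqref{Lu11}, the first term is at least $2\sum_i(f_i-f_1)p_i^2$. By the Cauchy-Schwarz inequality and the choice of $a$,
\[
\frac{(p_i+ax_i)^2}\beta\leq p_i^2+\frac{a^2x_i^2}{\beta-1}\leq p_i^2+\frac a2.
\]
The sums $\sum_if_ip_i^2$ therefore cancel, and we are left with
\begin{equation}\label{key}
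\frac a2\cF\leq2f_1|p|^2+\frac\beta{-u}.
\end{equation}

From \eqref{first derivative} and \eqref{two bounds},
\[
|p|^2\leq\frac{2\beta^2|Du|^2}{u^2}+2a^2d^2\leq\frac{C\mu}{-u},
\]
where the constant term was absorbed using $\mu\geq K$ and \eqref{C0}. As $f_1\mu\leq C$, inequality \eqref{key} becomes $\cF\leq C/(-u)$. Condition N then gives $f_1\geq(-u)^{N_2}/C$. Hence $\mu\leq C/f_1\leq C(-u)^{-N_2}$, and
\[
M\leq C(-u)^{\beta-N_2}\leq C.\qedhere
\]
\end{proof}

\begin{remark}
Let $F=\det^{1/n}$ and $n\geq3$. On $\{f=1\}$ we have $f_i\la_i=1/n$ and $\prod_if_i=n^{-n}$. So condition D is automatic, and condition N holds with $N_2=n-1$. Theorem \ref{main} then applies with $\alpha=(n-2)/2$ and $\beta=n-1$.

Neither exponent can be lowered. For $0<\ve<1$, consider the solution
\[
u=\tfrac12\left(\ve^{2-2n}x_1^2+\ve^2(x_2^2+\cdots+x_n^2)-\ve^2\right)
\]
on $\Om=\{u<0\}\subset B_1$. At the point $\frac12\ve^ne_1$ it has $-u=\frac38\ve^2$, $|Du|=\frac12\ve^{2-n}$ and $\la_1=\ve^{2-2n}$.
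\end{remark}

\section{Liouville theorem}\label{Liouville theorem}

Throughout this section $u$ is as in Theorem \ref{lio}.

\subsection{Global Hessian bound}

We rescale as in \cite{BCGJ,LRW,CD}. For $R\geq1$ put $u_R(y)=R^{-2}u(Ry)-1$. This function solves \eqref{Hess} and satisfies condition D with the same constants as $u$. By \eqref{growth}, the set $\{u_R<0\}$ lies in the fixed ball $\{c_0|y|^2<1+C_0\}$. Given $x\in\R$, we apply Theorem \ref{main} at the point $y=x/R$, for $R$ large:
\[
\left(1-R^{-2}u(x)\right)^\beta|D^2u(x)|\leq\Lambda,
\]
with $\Lambda$ independent of $x$ and $R$. Letting $R\to\infty$ gives $|D^2u|\leq\Lambda$ in $\R$.

\begin{remark}\label{compactness}
Suppose that $f$ extends continuously by zero to $\de\Gamma$. Then $\{\la\in\Gamma: f(\la)=1,\ |\la|\leq\Lambda\}$ is a compact subset of $\Gamma$, and one may conclude at once by the Evans-Krylov theorem, as in \cite[Section 5]{CD}.

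In general this set is not compact. For $n\geq2$, take $f=\sigma_1+\sigma_n^{1/n}$ on $\Gamma_n$. Conditions N and D hold, since $f_i\geq1$ and $f_i\la_i\leq f$. However, $\sum_if_i$ is unbounded on the bounded set $\{f=1\}$.
\end{remark}

\subsection{Rigidity}

Let $\cH$ be the closure of $\{D^2u(x):x\in\R\}$, a compact set of matrices. We shall show that an extremal element of $\cH$ determines the behavior of $u$ at infinity. As in Evans-Krylov theory (see \cite{CS}), the starting point is the inequality $Lu_{\xi\xi}\geq0$. Taking the logarithm of a positive supersolution to gain a gradient term is also classical, cf. \cite{CY}.

\begin{lemma}\label{asymptotics}
Let $P\geq\Lambda I$ be a symmetric matrix, and let $H\in\cH$ maximize $|A+P|$ over $A\in\cH$. Then $Du(y)=Hy+o(|y|)$ as $|y|\to\infty$.
\end{lemma}

\begin{proof}
Put $v=u-\frac12\langle Hx,x\rangle$ and $w=-2\langle H+P,D^2v\rangle$. Expanding the inequality $|H+P+D^2v|^2\leq|H+P|^2$ gives
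\begin{equation}\label{w}
w\geq|D^2v|^2.
\end{equation}
As $H\in\cH$, we have $\inf w=0$. Since $H+P\geq0$, \eqref{identities} and \eqref{w} yield
\[
Lw\leq0,\qquad L|Dv|^2=2\sum_kF^{ij}v_{ki}v_{kj}\leq2\cF w.
\]

Fix $b\in(0,c_0]$ which is not an eigenvalue of $H$. Let $0<\eta\leq b/4$, and let $y$ be a point with $R:=|y|\geq1$. In this proof $C$ is independent of $\eta$ and $y$. Define
\[
W(x)=w(x)+\frac{1+|Dv(x)|^2}{R^2},\qquad
\phi(x)=u(x)-\frac b2|x|^2-\langle(H-bI)y,x\rangle.
\]
Then $W\geq R^{-2}$ and $LW\leq2R^{-2}\cF W$. Also $\inf_{B_R}W\to0$ as $R\to\infty$, because $W\to w$ pointwise. By \eqref{growth} and the Hessian bound,
\[
\phi\geq\frac b4|x|^2-CR^2\ \text{ in }\R,\qquad\phi\leq CR^2\ \text{ in }B_R.
\]
Hence $\phi+\eta R^2\log W$ attains its minimum over $\R$ at some point $z$. Comparing with its values in $B_R$, we find
\begin{equation}\label{W small}
R^{-2}|Dv(z)|^2\leq W(z)\leq e^{C/\eta}\inf_{B_R}W.
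\end{equation}

At $z$ we have $D\phi=-\eta R^2DW/W$. Since $L\phi=1-b\cF$, we also have
\[
0\leq L\big(\phi+\eta R^2\log W\big)
\leq1-(b-2\eta)\cF-\frac{F^{ij}\phi_i\phi_j}{\eta R^2}.
\]
It follows that $\cF\leq2/b$ and $F^{ij}\phi_i\phi_j\leq\eta R^2$ at $z$. By condition N, the first inequality gives $(F^{ij})\geq I/C$ there. The second then gives $|D\phi(z)|\leq C\sqrt\eta\,R$.

Now $D\phi(z)=Dv(z)+(H-bI)(z-y)$, and $H-bI$ is invertible. Thus $|z-y|\leq C|Dv(z)|+C\sqrt\eta\,R$. Since $Dv$ is $2\Lambda$-Lipschitz,
\[
|Dv(y)|\leq|Dv(z)|+2\Lambda|z-y|\leq C|Dv(z)|+C\sqrt\eta\,R.
\]
By \eqref{W small}, this shows that $\limsup_{|y|\to\infty}|Dv(y)|/|y|\leq C\sqrt\eta$. It remains to let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lio}]
At most one matrix $H$ can satisfy the conclusion of Lemma \ref{asymptotics}. So the maximizer $H$ is the same for all $P\geq\Lambda I$. Fix $x$ and put $A=D^2u(x)$. Taking $P=\Lambda I+t\,\xi\otimes\xi$ in \eqref{w} gives
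\[
\langle H+\Lambda I+t\,\xi\otimes\xi,\ H-A\rangle\geq0\quad\text{for all }t\geq0,\ \xi\in\R.
\]
Dividing by $t$ and letting $t\to\infty$, we obtain $A\leq H$.

Since $\Gamma+\overline{\Gamma_n}\subset\Gamma$, the whole segment from $A$ to $H$ lies in the domain of $F$. As $H\in\cH$, continuity gives $F(H)=1=F(A)$. By ellipticity, $F$ is strictly increasing along this segment unless $A=H$. Therefore $D^2u\equiv H$, and $u$ is a quadratic polynomial.
\end{proof}

\end{document}
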